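\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lmax}{\lambda_{\max}}

\title[Critical systems without variational structure]{Positive solutions for critical elliptic systems without variational structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the system
\[
-\Delta U=AU+F(U)\ \hbox{ in }\Omega,\qquad U=0\ \hbox{ on }\partial\Omega,
\]
where $\Omega\subset\R^N$ is bounded, $U=(u_1,\dots,u_m)$, $A$ is a cooperative matrix and $F$ is order preserving with critical Sobolev growth. We assume neither that $A$ is symmetric nor that $F$ is a gradient. We extend the Brezis--Nirenberg existence theorems to this setting, for $N\geq4$ and for the ball of $\R^3$, and we obtain a priori bounds with no assumption on the energy.
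\end{abstract}

\maketitle

\section{Introduction}

Brezis and Nirenberg \cite{BN} proved that the Dirichlet problem for $-\Delta u=\lambda u+u^{2^*-1}$ has a positive solution for every $\lambda$ between $0$ and the first eigenvalue when $N\geq4$, and exactly for $\pi^2/4<\lambda<\pi^2$ in the unit ball of $\R^3$. Their results have been extended to many systems of gradient or Hamiltonian type (see, for instance, \cite{ADM,Ch,CZ,CZ2,dAM,HMV}). These extensions rest on an energy functional, and the corresponding compactness theory (see e.g. \cite{D,DH,KL}) rests on the Poho\v{z}aev identity.

Both tools are lost, in general, once the couplings are not symmetric. Below the critical exponent one can use Liouville theorems and degree theory instead (see \cite{CS,dF} and references therein), but at the critical exponent the Liouville theorem is false. The results that we know for critical systems without variational structure concern nonexistence \cite{RZ}, or the classification and bifurcation of entire solutions \cite{GGT,LM}. We know of no general existence theorem in bounded domains.

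Our purpose is to prove such a theorem for the problem
\begin{equation}\label{P}\tag{$\mathcal P$}
\begin{cases}
-\Delta U=AU+F(U)&\hbox{in }\Omega,\\
U\geq0&\hbox{in }\Omega,\\
U=0&\hbox{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^N$ is a bounded $C^2$ domain, $N\geq3$, and $U=(u_1,\dots,u_m)\in C(\overline\Omega,\R^m)$. We put $p=2^*-1=(N+2)/(N-2)$ and denote by $\lambda_1$ the first Dirichlet eigenvalue of $-\Delta$ in $\Omega$. Inequalities between vectors or matrices are meant entrywise, $b>0$ means that all entries of $b$ are positive, and $|b|=\sum|b_i|$.

The matrix $A$ is always \emph{cooperative}, that is $a_{ij}\geq0$ for $i\neq j$, and $\lmax(A)$ is the largest real part of its eigenvalues. Our standing assumption on $F$ is
\begin{itemize}
\item[(F1)] $F:\R^m_+\to\R^m_+$ is continuous, $F(b)\leq F(b')$ for $b\leq b'$, and $F(tb)\leq t^pF(b)$ for $t\geq1$.
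\end{itemize}
In the main theorem $F$ is exactly critical and fully coupled:
\begin{itemize}
\item[(F2)] $F$ is homogeneous of degree $p$; on $\{b>0\}$ it is positive and $C^1$, and $DF(b)$ is irreducible;
\item[(F3)] for every $C>0$, the set $\{b>0:\ |b|=1,\ F(b)\leq Cb\}$ has positive distance from $\partial\R^m_+$.
\end{itemize}
Conditions like (F3) are familiar from nonlinear Perron--Frobenius theory \cite{GG}. If $(\beta_{ij})\geq0$ is any nonzero irreducible matrix, then (F1)--(F3) hold for
\[
F_i=\sum_j\beta_{ij}u_j^{p}\quad(N\geq3)\qquad\hbox{and for}\qquad
F_i=\sum_j\beta_{ij}u_j^{2^*/2}u_i^{2^*/2-1}\quad(N\geq5).
\]
The first nonlinearity is the one of \cite{GGT}. The second gives the Schr\"odinger system of \cite{CZ2}, now with any number of components and nonsymmetric couplings.

Let
\[
\mathcal S:=\{a>0:\ F(a)=a\}.
\]
For $a\in\mathcal S$, Euler's identity gives $DF(a)a=pa$, so $p$ is the Perron eigenvalue of $DF(a)$. We denote by $\ell_a>0$ its \emph{left} eigenvector with $\ell_a\cdot a=1$. The main result of the paper is the following.

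\begin{Th}\label{Main}
Let $N\geq4$ and assume {\rm(F1)--(F3)}. Suppose that either $A\geq0$ and $A\neq0$, or $\Omega$ is convex and
\begin{equation}\label{cond}
\ell_a\cdot Aa>0\qquad\hbox{for all }a\in\mathcal S.
\end{equation}
Then the positive solutions of \eqref{P} are bounded in $C^1(\overline\Omega)$, and \eqref{P} has a positive solution if and only if $\lmax(A)<\lambda_1$.
\end{Th}

Thus $\ell_a\cdot Aa$ plays the role of the Brezis--Nirenberg parameter. If $F$ is a gradient, then $\ell_a$ is parallel to $a$ and \eqref{cond} reads $a\cdot Aa>0$. In general \eqref{cond} can neither be relaxed to a weak inequality nor be replaced by $a\cdot Aa>0$ (Remark \ref{sharp}). We do not claim that it is necessary for each individual $F$.

In dimension three we recover the threshold phenomenon. The matrix $\sqrt A\cot\sqrt A$ is well defined when $\lmax(A)<\pi^2$.

\begin{Th}\label{Three}
Let $\Omega$ be the unit ball of $\R^3$ and assume {\rm(F1)--(F3)}. If $\lmax(A)<\pi^2$ and
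\[
\ell_a\cdot\big(\sqrt A\cot\sqrt A\big)a<0\qquad\hbox{for all }a\in\mathcal S,
\]
then \eqref{P} has a positive solution.
\end{Th}

For $m=1$ this is the optimal range of \cite{BN}. When the diagonal of $A$ is positive, homogeneity, smoothness and coupling can all be dropped.

\begin{Th}\label{General}
Let $N\geq4$, let $A\geq0$ have positive diagonal, and let $F$ satisfy {\rm(F1)} and
\begin{itemize}
\item[(F4)] $|F(b)|/|b|$ tends to $0$ as $b\to0$ and to $\infty$ as $|b|\to\infty$.
\end{itemize}
Then the set of all solutions of \eqref{P} is compact in $C^1(\overline\Omega)$. If $\lmax(A)<\lambda_1$, it contains a nonzero solution, which is positive if $A$ is irreducible.
\end{Th}

The method also reaches variational problems beyond the range covered by minimization. D'Avenia and Mederski \cite{dAM} studied the system
\begin{equation}\label{DM}
-\Delta u=\lambda u+u^{p-1}v,\quad-\Delta v=\mu v^p+u^p\ \hbox{ in }\Omega,\qquad u=v=0\ \hbox{ on }\partial\Omega,
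\end{equation}
with $\mu\geq0$. Put $\mu_N:=\sup_{\gamma>0}(\gamma^{p-2}-\gamma^p)$, so that $\mu_4=2\sqrt3/9$, $\mu_6=1$ and $\mu_N=\infty$ for $N\geq7$. For $N=4,5$ they found ground states when $\mu$ is at most a constant smaller than $\mu_N$, equal to $\sqrt6/9$ if $N=4$. For $\mu>\mu_N$ they excluded positive solutions when $\lambda\leq0$.

\begin{Th}\label{App}
Let $N\geq4$, $\mu\geq0$ and $(N,\mu)\neq(6,1)$. Then \eqref{DM} has a positive solution for every $\lambda\in(0,\lambda_1)$ if and only if $\mu\leq\mu_N$.
\end{Th}

The main difficulty is to exclude blow-up without any integral identity. We use the method of moving spheres. In Section \ref{SLimit} we classify the solutions of the limit problem, following \cite{LZ,LZhu}. Section \ref{SApriori} contains the a priori estimates. The boundary estimate is that of \cite{DLN}. The idea of pushing the spheres further by means of an auxiliary function comes from the scalar works \cite{CL,LZ,Z}, and that of deriving gradient bounds from them comes from \cite{LL}.

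There are two new ingredients. The first is a gradient estimate whose constant depends neither on $F$ nor on $m$ (Proposition \ref{Grad}). The second is a vector valued auxiliary function, built from finitely many powers of $DF(a)$, which moves the gain produced by the linear term from one component to the others (Lemma \ref{Corr}). It yields an inequality at blow-up points that replaces the Poho\v{z}aev identity (Proposition \ref{Blow}). Existence follows in Section \ref{SExist} by degree theory. Section \ref{SNon} contains the ``only if'' parts of Theorems \ref{Main} and \ref{App}.

Throughout, $C$ stands for positive constants whose value may vary, and $\varphi_1>0$ is the first eigenfunction.

\section{The limit problem}\label{SLimit}

We begin with some elementary facts. By the strong maximum principle, each component of a solution is either positive or identically zero. By (F1), $F$ is locally Lipschitz on each open face of $\R^m_+$. Hence solutions of \eqref{P} belong to $C^2(\Omega)\cap C^1(\overline\Omega)$.

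Given $z\in\R^N$ and $r>0$, write $\rho=|x-z|$, $s=\rho/r$, $x^*=z+(x-z)/s^2$, and let $U_{z,r}(x)=s^{2-N}U(x^*)$ be the Kelvin transform of $U$. If $-\Delta U=AU+F(U)$, then
\begin{equation}\label{Kel}
-\Delta U_{z,r}=s^{-4}AU_{z,r}+s^{-N-2}F(U(x^*)).
\end{equation}
Suppose that $U>0$ and that $U\geq e^{-\phi(\rho)}U_{z,r}$ just outside $\partial B_r(z)$, where $\phi(r)=\phi'(r)=0$. Comparing normal derivatives, we get
\begin{equation}\label{der}
\partial_\rho\log u_i\geq-\frac{N-2}{2r}\qquad\hbox{on }\partial B_r(z).
\end{equation}
Finally, let
\[
Z(y)=c_N(1+|y|^2)^{-\frac{N-2}2},\qquad c_N=[N(N-2)]^{\frac{N-2}4},\qquad Z^r(y)=r^{\frac{N-2}2}Z(ry).
\]
By \cite{CGS}, the positive $C^2$ solutions of $-\Delta w=w^p$ in $\R^N$ are the translates of the functions $Z^r$.

\begin{Lem}\label{Class}
Assume {\rm(F1)} and {\rm(F2)}. Every positive solution of $-\Delta V=F(V)$ in $\R^N$ has the form $aZ^r(\cdot-y_0)$ with $a\in\mathcal S$.
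\end{Lem}

\begin{proof}
Let $\bar r(z)$ be the supremum of those $r$ such that $V_{z,r'}\leq V$ outside $B_{r'}(z)$ for all $r'\leq r$. Each $v_i$ is positive, $C^1$ and superharmonic, so $v_i\geq C^{-1}|y|^{2-N}$ at infinity and $\bar r(z)>0$. If $\bar r\equiv\infty$, then \eqref{der} shows that $V$ is constant, which contradicts $F(V)>0$.

Suppose $\bar r(z)<\infty$. By \eqref{Kel}, $w=V-V_{z,\bar r(z)}\geq0$ is superharmonic outside the ball, so each $w_i$ is positive or identically zero there. If all of them were positive, Hopf's lemma and the bound $w_i\geq C^{-1}|y|^{2-N}$ at infinity would allow us to increase the radius. Hence $I=\{i:w_i\equiv0\}$ is not empty.

If $I$ were a proper subset, then at any exterior point $y$ irreducibility would give $i\in I$ and $j\notin I$ with $\partial_jF_i(V(y))>0$, and so $-\Delta w_i(y)>0$. This is impossible. Thus $w\equiv0$, and
\[
\beta:=\lim_{|y|\to\infty}|y|^{N-2}V(y)=\bar r(z)^{N-2}V(z).
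\]
For any $z'$ and $r<\bar r(z')$ we have $r^{N-2}V(z')\leq\beta$. So $\bar r$ is finite everywhere and $V=\bar r^{\,2-N}\beta$. The equation forces $F(\beta)$ to be a positive multiple of $\beta$. Therefore $V=a\omega$ with $a\in\mathcal S$ and $-\Delta\omega=\omega^p$.
\end{proof}

Assumption (F3) prevents components from disappearing in the limit.

\begin{Lem}\label{Pos}
Assume {\rm(F1)--(F3)} and let $\{A_k\}$ be bounded. If positive solutions of $-\Delta V_k=A_kV_k+F(V_k)$ converge locally uniformly in a domain to $V\not\equiv0$, then $V>0$.
\end{Lem}

\begin{proof}
Take balls $B\Subset B'$ compactly contained in the domain, and let $b_k$ be the vector of the minima of the components of $V_k$ on $\overline B$. For some $L\geq0$ we have $(-\Delta+L)V_k\geq F(b_k)\chi_B$ in $B'$, and hence $F(b_k)\leq Cb_k$. Each component of $V$ is positive or identically zero, so $b_k\to b\neq0$. By homogeneity and (F3), $b>0$.
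\end{proof}

\section{A priori estimates}\label{SApriori}

\subsection{Comparison and estimates near the boundary}

We shall slide subsolutions according to the following principle.

\begin{Lem}\label{Slide}
For $r\in[r_0,r_1]$, let $D_r$ be an annulus, $A^r$ a cooperative matrix, and $V^r,W^r\in C^2(\overline{D_r},\R^m)$ positive functions. Suppose that the radii, the functions and their gradients depend continuously on $r$. Suppose also that
\[
-\Delta V^r=A^rV^r+F(V^r),\qquad-\Delta W^r<A^rW^r+F(W^r)\qquad\hbox{in }D_r,
\]
that $W^r=V^r$ on the inner sphere, and that $W^r<V^r$ on the outer one. If $W^{r_0}\leq V^{r_0}$, then $W^r\leq V^r$ for all $r$.
\end{Lem}

\begin{proof}
The set of $r$ for which $w=V^r-W^r\geq0$ is closed. For such $r$ we have $-\Delta w_i-a^r_{ii}w_i>0$. So $w>0$ away from the inner sphere, and $\partial_\rho w>0$ on it by Hopf's lemma. Hence the set is also open.
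\end{proof}

\begin{Lem}\label{Bdry}
Assume that $A\geq0$ or that $\Omega$ is convex. There are $\delta,C>0$, depending only on $\Omega$, such that every positive solution of \eqref{P} satisfies
\[
\max_{\overline\Omega}|U|\leq C\max\{|U(x)|:\ x\in\Omega,\ \operatorname{dist}(x,\partial\Omega)\geq\delta\}.
\]
If $\Omega$ is a ball, every component is largest at the center.
\end{Lem}

\begin{proof}
Let $\Omega$ satisfy the interior and exterior ball conditions with radius $\sigma$, and put $\delta=\sigma/4$. Fix $\bar x\in\partial\Omega$ with outer normal $\nu$.

Suppose first that $A\geq0$, and let $z=\bar x+\sigma\nu$. If $x\in\partial\Omega$ and $|x-z|\leq5\sigma/4$, the interior ball at $x$ is disjoint from $B_\sigma(z)$. This gives $\nu(x)\cdot(x-z)\leq-|x-z|/2$. So the ray from $z$ enters $\Omega$ transversally at $x$ and remains in $\Omega$ for a length $\sigma$. In particular, for $\sigma<r\leq5\sigma/4$, the inversion in $\partial B_r(z)$ maps $\overline\Omega\cap B_r(z)$ into $\Omega$.

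Put $\Phi=\rho^{(N-2)/2}U$. The inequality
\begin{equation}\label{cap}
U\leq U_{z,r}\qquad\hbox{in }\Omega\cap B_r(z)
\end{equation}
means that $\Phi(x)\leq\Phi(x^*)$. By Hopf's lemma, $\partial_\rho\Phi>0$ on $\partial\Omega\cap\overline B_{5\sigma/4}(z)$, so \eqref{cap} holds for $r$ close to $\sigma$. Whenever it holds, $w=U_{z,r}-U$ is superharmonic by \eqref{Kel} and (F1), because $s<1$. Since $w>0$ on $\partial\Omega\cap B_r(z)$, we get $w>0$ in $\Omega\cap B_r(z)$ and $\partial_\rho\Phi>0$ on $\overline\Omega\cap\partial B_r(z)$. So \eqref{cap} persists for slightly larger $r$, and thus holds up to $r=5\sigma/4$. It follows that $\Phi$ increases along the segment from $\bar x$ to $\bar x-\delta\nu$, which gives the claim.

If $\Omega$ is convex, we argue in the same way with $\Phi=U$ and the planes $(\bar x-x)\cdot\nu=t$, $0<t\leq\delta$. At a point $x\in\partial\Omega$ of the cap, the interior ball lies below the supporting plane at $\bar x$, so $\nu(x)\cdot\nu\geq3/4$ and the reflected cap lies in $\Omega$. The system is invariant under reflections, so no sign condition on the diagonal of $A$ is needed. In a ball the planes can be moved up to the center.
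\end{proof}

\subsection{A universal gradient estimate}

Let $\psi(1)=0$ and $\psi'(s)=s\log s-s+1$. For $s\geq1$ we have
\begin{equation}\label{psi}
\psi''-\frac{\psi'}s=1-\frac1s,\qquad0\leq\psi'\leq(s-1)^2,\qquad0\leq\psi\leq\frac{(s-1)^3}3,\qquad\lim_{s\to\infty}\frac{\psi(s)}{s^2}=\infty.
\end{equation}

\begin{Prop}\label{Grad}
Let $N\geq4$, $A\geq\lambda I$ with $\lambda>0$, and assume {\rm(F1)}. Every positive solution of $-\Delta U=AU+F(U)$ in $B_{4\delta}$ satisfies
\[
\max_i|\nabla\log u_i(0)|\leq C(N,\lambda,\delta).
\]
\end{Prop}

\begin{proof}
Let $G=\max_i|\nabla\log u_i|$ and suppose that $\delta G(0)\geq\Theta\geq6(N-2)$. We show that this is impossible if $\Theta$ is large in terms of $N,\lambda,\delta$. Constants $C$ in this proof depend only on $N$.

Let $x_0$ maximize $(\delta-|x|)G(x)$ on $\overline B_\delta$, and put $\bar r=(N-2)/G(x_0)$. Then $\bar r\leq(N-2)\delta/\Theta$, and $G\leq2G(x_0)$ on $B_{3\bar r}(x_0)\subset B_\delta$. Choose $i_0$ and a unit vector $e$ with $\nabla\log u_{i_0}(x_0)=G(x_0)e$, and let $z=x_0+\bar re$. Then $x_0\in\partial B_{\bar r}(z)$ and
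\begin{equation}\label{bad}
\partial_\rho\log u_{i_0}(x_0)=-\frac{N-2}{\bar r}.
\end{equation}
From now on all balls are centered at $z$.

In $B_{2\bar r}$ we have $G\leq2(N-2)/\bar r$, so $U(x')\geq C^{-1}U(x)$ for any two points of this ball. By (F1), $-\Delta U\geq C^{-1}F(U(x))$ throughout $B_{2\bar r}$, for each fixed $x\in\overline B_{\bar r}$. Comparison with a paraboloid gives
\begin{equation}\label{Fb}
F(U)\leq C\bar r^{-2}U\qquad\hbox{in }\overline B_{\bar r}.
\end{equation}

For $0<r\leq\bar r$, define on $r\leq\rho\leq\delta$
\[
W^r=e^{-\phi}U_{z,r},\qquad\phi(\rho)=\kappa r^2\psi(\rho/r),
\]
with $\kappa>0$ to be chosen. Write $K$ for a component of $U_{z,r}$. Since $\partial_\rho\log K\leq-(N-2)/\rho+C\bar r^{-1}s^{-2}$ and $N\geq4$, \eqref{psi} gives
\begin{align*}
-e^\phi\Delta(e^{-\phi}K)+\Delta K&=2\phi'\partial_\rho K+\Big(\phi''+\frac{N-1}\rho\phi'-\phi'^2\Big)K\\
&\leq\kappa\Big(\psi''-\frac{N-3}s\psi'+\frac{C\psi'}{s^2}\Big)K\leq C\kappa\Big(1-\frac1s\Big)K.
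\end{align*}
By (F1), $F(W^r)\geq e^{-p\phi}s^{-N-2}F(U(x^*))$. By \eqref{Fb} and \eqref{psi},
\[
(1-e^{-(p-1)\phi})s^{-N-2}F(U(x^*))\leq C\phi\,\bar r^{-2}s^{-4}U_{z,r}\leq C\kappa\Big(1-\frac1s\Big)U_{z,r}.
\]
Combining these bounds with \eqref{Kel}, we obtain
\[
e^\phi\big(-\Delta W^r-AW^r-F(W^r)\big)\leq\Big[C\kappa\Big(1-\frac1s\Big)-\lambda(1-s^{-4})\Big]U_{z,r}.
\]
This is negative for $s>1$ once we fix $\kappa=\lambda/(2C)$.

Next we check the outer sphere. Let $b$ be the vector of the minima of the $u_i$ on $\overline B_{\bar r}$. As $U$ is positive and superharmonic in $B_{2\delta}$, on $\rho=\delta$ we have
\[
U\geq\tfrac34(\bar r/\delta)^{N-2}b,\qquad W^r\leq Ce^{-\phi(\delta)}(\bar r/\delta)^{N-2}b.
\]
Here $\phi(\delta)=\kappa\delta^2\psi(s)/s^2$ with $s=\delta/r\geq\Theta/(N-2)$. By \eqref{psi}, $W^r<U$ on $\rho=\delta$ for all $r\leq\bar r$ if $\Theta$ is large.

Finally, $W^r\leq U_{z,r}\leq U$ for small $r$. Indeed, $\rho^{(N-2)/2}U$ is nondecreasing along rays in $B_{\bar r/4}$, and $U_{z,r}\to0$ uniformly outside this ball as $r\to0$.

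Lemma \ref{Slide} now gives $W^{\bar r}\leq U$. Then \eqref{der} contradicts \eqref{bad}.
\end{proof}

\subsection{A necessary condition for blow-up}

If $Aa$ has a negative or zero entry, the linear term gives no gain in the corresponding equation. The next lemma compensates for this through the coupling.

\begin{Lem}\label{Corr}
Assume {\rm(F1)} and {\rm(F2)}. Let $a\in\mathcal S$, $B=DF(a)$ and $c\in\R^m$ with $\ell_a\cdot c>0$. There are $\kappa,\kappa'>0$, $J\geq1$ and vectors $c_0=c-\kappa a,\ c_1,\dots,c_J$ with the following property. If $q,\zeta_0,\dots,\zeta_J$ are nonnegative functions with
\begin{equation}\label{rec}
(-\Delta+q)\zeta_j=q\zeta_{j-1},\qquad1\leq j\leq J,
\end{equation}
then $H=\sum_{j=0}^J\zeta_jc_j$ satisfies
\[
-\Delta H-q(B+E)H\leq(-\Delta\zeta_0)\,c_0
\]
for every matrix function $E$ with $|E|\leq\kappa'$.
\end{Lem}

\begin{proof}
Put $c_1=Bc_0-\kappa a$ and $c_{j+1}=(B+I)c_j-\kappa a$ for $j\geq1$. The matrix $B+I$ is primitive. So, for $\kappa=0$, the Perron--Frobenius theorem gives
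\[
(p+1)^{-j}c_{j+1}\to p(\ell_a\cdot c)\,a>0.
\]
Hence we can fix $J$, and then a small $\kappa>0$, so that $c_{J+1}>0$. By \eqref{rec} the following sum telescopes:
\[
-\Delta H-qBH=(-\Delta\zeta_0)c_0-q\zeta_Jc_{J+1}-\kappa q\Big(\sum_{j=0}^J\zeta_j\Big)a.
\]
Since $|H|\leq C\sum\zeta_j$, the last term absorbs $qEH$ when $\kappa'$ is small.
\end{proof}

\begin{Prop}\label{Blow}
Assume {\rm(F1)} and {\rm(F2)}. Let $A_k\geq A$ be a bounded sequence of matrices, let $\eps_k\to0^+$, and let $V_k$ be positive solutions of
\[
-\Delta V_k=\eps_kA_kV_k+F(V_k)\qquad\hbox{in }B_{\delta/\sqrt{\eps_k}}.
\]
Suppose that $V_k\to aZ$ in $C^1_{\rm loc}(\R^N)$, with $a\in\mathcal S$.
\begin{enumerate}
\item If $N\geq4$, then $\ell_a\cdot Aa\leq0$.
\item If $N=3$, $\delta=1$ and $\lmax(A)<\pi^2$, then $\ell_a\cdot(\sqrt A\cot\sqrt A)a\geq0$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $c=Aa$ if $N\geq4$, and $c=-(\sqrt A\cot\sqrt A)a$ if $N=3$. Suppose that $\ell_a\cdot c>0$, and take $B,\kappa,\kappa',c_j$ from Lemma \ref{Corr}.

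We write $V=V_k$ and $\eps=\eps_k$. We shall first fix a small $\theta>0$ and then take $k$ large. Constants $C$ depend on neither $\theta$ nor $k$, and $o(1)$ tends to zero uniformly as $k\to\infty$ for fixed $\theta$. Put
\[
\eta=\theta^3\quad\hbox{if }N\geq4,\qquad\eta=\theta^{1/4}\quad\hbox{if }N=3.
\]

\emph{Step 1: a lower bound.} Define
\[
Y(t)=\Big(1-\frac t{t_0}\Big)a\quad\hbox{if }N\geq4,\qquad Y(t)=\frac{\sin((1-t)\sqrt A)}{\sin\sqrt A}\,a\quad\hbox{if }N=3.
\]
Here $t_0\leq\delta$ is small in the first case, and $t_0=1$ in the second, where $Y'(0)=c$.

The function $\Gamma(x)=|x|^{2-N}Y(|x|)$ vanishes on $\partial B_{t_0}$ and satisfies $-\Delta\Gamma\leq A\Gamma$ in $B_{t_0}\setminus\{0\}$. For $N\geq4$ this follows from $-\Delta\Gamma=-(N-3)t_0^{-1}|x|^{1-N}a$. The first eigenvalue of $B_{t_0}$ exceeds $\lmax(A)$, so $-\Delta-A$ obeys the maximum principle in the subdomains of $B_{t_0}$. Moreover $-\Delta V\geq\eps AV$.

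Given $\sigma>0$, choose $S$ with $Z>(1-\sigma)c_NS^{2-N}$ on $|y|=S$. For large $k$, the inequality $V\geq(1-\sigma)c_N|y|^{2-N}Y(\sqrt\eps|y|)$ holds on $|y|=S$, and hence on $S\leq|y|<t_0/\sqrt\eps$. Since $\sigma$ is arbitrary and $V\to aZ$ on $B_S$, we get
\begin{equation}\label{low}
V(y)\geq Z(y)\big(Y(\sqrt\eps|y|)-o(1)a\big)\qquad\hbox{for }\sqrt\eps|y|\leq2\eta.
\end{equation}

\emph{Step 2: reduction to an auxiliary function.} Let $R=\eta/\sqrt\eps$ and $D=\{1<|y|<R\}$. On $D$ we write
\[
s=|y|,\qquad t=\sqrt\eps s\leq\eta,\qquad g=1-s^{-4},\qquad q=Z^{p-1}.
\]
For $|r-1|\leq\theta$, the function $V^r(y)=r^{(N-2)/2}V(ry)$ solves the system with matrix $\eps r^2A_k$. Let $\widetilde V^r$ be its Kelvin transform with respect to the unit sphere. On $D$ we have
\begin{equation}\label{ratio}
\widetilde V^r=Z^{1/r}(a+o(1)),\qquad\Big|\frac{Z^{r^{\pm1}}}Z-1\Big|\leq C\theta,\qquad
\Big(\frac{Z^r}{Z^{1/r}}\Big)^{\frac2{N-2}}=1+\frac{(s^2-1)(1-r^2)}{1+r^2s^2}.
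\end{equation}
We shall find a radial function $P$ such that $W^r=\widetilde V^r+P$ has the following properties for all $|r-1|\leq\theta$:
\begin{itemize}
\item[(a)] $|P|\leq C\theta^{1/4}Z$ in $D$, and $|P|\leq o(1)(s-1)$ for $s\leq2$;
\item[(b)] $\mathcal D:=-\Delta W^r-\eps r^2A_kW^r-F(W^r)<0$ in $D$;
\item[(c)] $V^r-W^r\geq(Z^r-Z^{1/r})a+Z\,(\omega(s)-o(1))a$ in $\overline D$, where $\omega\geq-\theta^2$ and $\omega(R)\geq\sqrt\theta$.
\end{itemize}

These properties lead to a contradiction. By (a), $W^r$ is positive and equals $V^r$ on $s=1$. By (c) and \eqref{ratio}, $W^r<V^r$ on $s=R$.

For $r=1-\theta$ we have $Z^r-Z^{1/r}\geq C^{-1}\theta gZ$, so (c) gives $W^r<V^r$ for $s\geq2$. For $s\leq2$, the difference $V^r-\widetilde V^r$ vanishes on $s=1$ and converges in $C^1$ to $(Z^r-Z^{1/r})a$, so (a) gives $W^r\leq V^r$ there too.

By Lemma \ref{Slide}, $W^r\leq V^r$ for $r=1+\theta$. Letting $k\to\infty$ on $s=2$, we get $Z^{1/r}\leq Z^r$ there, against \eqref{ratio}.

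To verify (b), note that, once (a) holds, $(\widetilde V^r+\tau P)/Z$ is close to $a$ for $0\leq\tau\leq1$. Since $DF$ is continuous and homogeneous of degree $p-1$, we can write $F(W^r)-F(\widetilde V^r)=q(B+E)P$, with $|E|\leq\kappa'$ and $(B+E)a\geq0$ for small $\theta$. By \eqref{Kel},
\begin{equation}\label{D}
\mathcal D=-\Delta P-q(B+E)P-\eps r^2A_k(g\widetilde V^r+P).
\end{equation}
In both of the next steps we choose $\zeta_0\geq0$, solve \eqref{rec} in $D$ with $\zeta_j=0$ on $\partial D$ for $j\geq1$, and take $H$ from Lemma \ref{Corr}.

\emph{Step 3: the case $N\geq4$.} Let $-\Delta\zeta_0=\eps gZ$ in $D$, with $\zeta_0=0$ on $\partial D$. The function $\Xi=R^{1/2}(s^{7/2-N}-s^{2-N})$ is nonnegative, and
\[
-\Delta\Xi=\tfrac32\big(N-\tfrac72\big)R^{1/2}s^{3/2-N}\geq C^{-1}(Z+q\Xi)\qquad\hbox{in }D.
\]
By the maximum principle and induction, $\zeta_j\leq C\eps\Xi$ for $0\leq j\leq J$. Hence
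\begin{equation}\label{H}
|H|\leq C\eta^2(s/R)^{3/2}gZ.
\end{equation}
Put
\[
P=H-ha,\qquad h=2\sqrt\theta\,c_Ns^{2-N}\frac{\psi(s)}{\psi(R)}.
\]
Then $0\leq h\leq C\sqrt\theta gZ$ and $h\geq2\sqrt\theta Z$ on $s=R$. So (a) holds, and \eqref{low} and \eqref{H} give (c) with $\omega=h/Z-C\eta$.

By \eqref{psi}, we have
\[
\Delta(s^{2-N}\psi)=s^{2-N}\Big(\psi''-\frac{N-3}s\psi'\Big)\leq CgZ,\qquad qs^{2-N}\psi\leq CgZ,
\]
and $\eps\psi(R)=\eta^2\psi(R)/R^2\to\infty$. Therefore
\[
(\Delta h)a+qh(B+E)a\leq o(1)\eps gZa.
\]
Moreover, by Lemma \ref{Corr}, \eqref{ratio} and $A_k\geq A$,
\begin{align*}
-\Delta H-q(B+E)H&\leq\eps gZ(Aa-\kappa a),\\
-\eps r^2A_k(g\widetilde V^r+P)&\leq\eps gZ\big(-Aa+(C\sqrt\theta+o(1))a\big).
\end{align*}
Adding the last three inequalities in \eqref{D}, we find $\mathcal D\leq\eps gZ(-\kappa+C\sqrt\theta+o(1))a$, which proves (b).

\emph{Step 4: the case $N=3$.} Let $\zeta_0=c_3\sqrt\eps(1-1/s)$, which is harmonic. The function $\Xi=s^{-1/2}-s^{-1}$ satisfies $0\leq\Xi\leq1$ and $-\Delta\Xi=s^{-5/2}/4\geq C^{-1}q$. So $\zeta_j\leq C\sqrt\eps\,\Xi=o(1)Z$ for $1\leq j\leq J$. Put
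\[
P=H+ha,\qquad h=\Lambda c_3\eps\frac{(s-1)^2}s,
\]
where $\Lambda$ is a large constant, chosen below independently of $\theta$. Then
\[
P=Z\big(t(c-\kappa a)+\Lambda t^2a+o(1)\big),
\]
and (a) holds as soon as $\Lambda\eta\leq1$.

In \eqref{D}, the contribution of $H$ to the first two terms is nonpositive by Lemma \ref{Corr}, and that of $ha$ is at most $-(\Delta h)a=-2\Lambda c_3\eps a/s$. The last term is at most $C\eps a/s$, with $C$ independent of $\Lambda$. So (b) holds for a suitable $\Lambda$.

Finally, $Y(rt)=a+tc+O(t^2+\theta t)$. Hence \eqref{low} and \eqref{ratio} give
\[
V^r-W^r\geq(Z^r-Z^{1/r})a+Z\big(\kappa t-(C+\Lambda)t^2-C\theta t-o(1)\big)a.
\]
For small $\theta$, this is (c) with $\omega=\kappa t/2$.
\end{proof}

The following lemma allows us to apply Proposition \ref{Blow} to solutions of \eqref{P}.

\begin{Lem}\label{Resc}
Assume {\rm(F1)} and {\rm(F2)}, and let $A\geq0$ or $\Omega$ be convex. Let $U_k$ be positive solutions of \eqref{P} with bounded matrices $A_k\geq A$, and suppose that $M_k=\max|U_k|\to\infty$. Then, along a subsequence and for suitable points $x_k$,
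\[
V_k(y)=M_k^{-1}U_k\big(x_k+M_k^{(1-p)/2}y\big)
\]
converges in $C^1_{\rm loc}(\R^N)$ to a nonzero solution $V\geq0$ of $-\Delta V=F(V)$.

Suppose that $V>0$. If $N\geq4$, the inequality in Proposition \ref{Blow}{\rm(1)} holds for some $a\in\mathcal S$. If $\Omega$ is the unit ball of $\R^3$ and $\lmax(A)<\pi^2$, the inequality in Proposition \ref{Blow}{\rm(2)} holds for some $a\in\mathcal S$.
\end{Lem}

\begin{proof}
By Lemma \ref{Bdry}, we can choose $x_k$ at distance at least $\delta$ from $\partial\Omega$ with $|U_k(x_k)|\geq M_k/C$. In a ball we take the center. The functions $V_k$ are bounded and solve the system of Proposition \ref{Blow} with $\eps_k=M_k^{1-p}$, so elliptic estimates give the convergence.

If $V>0$, then by Lemma \ref{Class} a fixed translation and dilation turn $V$ into $aZ$, and Proposition \ref{Blow} applies. In a ball $V$ is largest at the origin, so no translation is needed.
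\end{proof}

\section{Positive solutions for \eqref{P}}\label{SExist}

We use the fixed point index in cones in the standard way (see \cite[Sections 11 and 12]{Am}). If $\lmax(A)<\lambda'<\lambda_1$, then $(\lambda'I-A)^{-1}\geq0$. So there is a vector $\xi>0$ with
\begin{equation}\label{xi}
\xi^TA\leq\lambda'\xi^T.
\end{equation}

\begin{Lem}\label{Deg}
Let $F:\R^m_+\to\R^m_+$ be continuous with $F(b)=o(|b|)$ as $b\to0$, and let \eqref{xi} hold with $\lambda'<\lambda_1$. Suppose that the solutions of \eqref{P} with matrix $A+tI$ are uniformly bounded for $t$ in bounded subsets of $[0,\infty)$. Then \eqref{P} has a solution with $\max|U|\geq\varrho$, where $\varrho>0$ depends only on $F,\xi,\lambda'$ and $\lambda_1$.
\end{Lem}

\begin{proof}
Take $L\geq0$ with $A+LI\geq0$. The maps
\[
T_t(U)=(-\Delta+L)^{-1}\big((A+(L+t)I)U+F(U)\big),\qquad t\geq0,
\]
send the positive cone of $C_0(\overline\Omega,\R^m)$ into itself and are completely continuous.

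Choose $\varrho$ such that $\xi\cdot F(b)\leq\frac12(\lambda_1-\lambda')\,\xi\cdot b$ for $|b|\leq\varrho$. Testing with $\varphi_1\xi$ shows that $U=\tau T_0(U)$ has no nonzero solution with $\tau\in[0,1]$ and $\max|U|\leq\varrho$. So $T_0$ has index $1$ in the ball of radius $\varrho$.

Let $t=\lambda_1+L+1$. Testing with $\varphi_1$ shows that $U=T_t(U)+\tau\varphi_1(1,\dots,1)$ with $\tau\geq0$ forces $U=0$ and $\tau=0$. So $T_t$ has index $0$ in every ball. By the a priori bound, $T_0$ has index $0$ in a large ball, and the claim follows by additivity.
\end{proof}

\begin{proof}[Proof of the bounds and of existence in Theorems \ref{Main} and \ref{Three}]
If $A\geq0$ and $A\neq0$, then \eqref{cond} holds automatically, because $a,\ell_a>0$. In Lemma \ref{Resc} the limit $V$ is positive by Lemma \ref{Pos}. Hence, under the hypotheses of either theorem, positive solutions are uniformly bounded when the matrix ranges in a bounded set of matrices $A'\geq A$. The $C^1$ bound follows from elliptic estimates.

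Now let $\lmax(A)<\lambda_1$. For $\tau>0$, let $A_\tau$ be obtained by adding $\tau$ to every entry of $A$. Every nonzero solution with matrix $A_\tau+tI$ is positive. Moreover \eqref{xi} holds for all $A_\tau$ with $\tau$ small, with a fixed $\xi$ and a fixed $\lambda'<\lambda_1$. Lemma \ref{Deg} gives positive solutions $U_\tau$ with $\varrho\leq\max|U_\tau|\leq C$. Along a sequence $\tau\to0$ they converge in $C^1(\overline\Omega)$ to a nonzero solution of \eqref{P}, which is positive by Lemma \ref{Pos}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{General}]
Let $U$ be a nonzero solution with matrix $A+tI$, $t\geq0$. Its positive components solve a smaller system which still satisfies (F1). By Lemma \ref{Bdry}, $\max|U|\leq C|U(x)|$ for some $x$ at distance at least $\delta$ from $\partial\Omega$.

By Proposition \ref{Grad} with $\lambda=\min_ia_{ii}$, we have $U\geq C^{-1}U(x)$ in $B_{\delta/2}(x)$. By (F1), $-\Delta U\geq C^{-1}F(U(x))$ in this ball, and so $F(U(x))\leq CU(x)$. By (F4), $|U(x)|$ is bounded independently of $U$ and $t$.

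Compactness follows from elliptic estimates, and existence from Lemma \ref{Deg}. If $A$ is irreducible, the strong maximum principle shows that no component of a nonzero solution vanishes.
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{App}]
Here $A=\operatorname{diag}(\lambda,0)$ and $F(u,v)=(u^{p-1}v,\ \mu v^p+u^p)$. This $F$ satisfies (F1) and (F2), but not always (F3), so we confine the solutions to a smaller cone.

Since $\mu\leq\mu_N$ and $(N,\mu)\neq(6,1)$, there is $\gamma>0$ with $\gamma^{p-2}=\mu+\gamma^p$. Put
\[
\widehat F(u,v)=F(\max\{u,\gamma v\},v),
\]
so that $\widehat F_1=\gamma\widehat F_2$ on $\{u\leq\gamma v\}$. Let $(u,v)$ be a nonzero solution of \eqref{P} with nonlinearity $\widehat F$ and matrix $A+tI$, $t\geq0$. If one component is positive, so is the other. Testing the second equation with $\varphi_1$ gives $t<\lambda_1$.

On the set where $w=u-\gamma v$ is negative we have $-\Delta w-tw=\lambda u\geq0$. Testing with the negative part of $w$ gives $w\geq0$. So $(u,v)$ solves the system with the original nonlinearity $F$.

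If such solutions were unbounded for bounded $t$, the limit $V=(v_1,v_2)\not\equiv0$ of Lemma \ref{Resc} would satisfy $v_1\geq\gamma v_2$. Hence $v_1>0$, and then $v_2>0$ because $-\Delta v_2\geq v_1^p$. Lemma \ref{Resc} would give $\ell_a\cdot Aa\leq0$ for some $a\in\mathcal S$, whereas $\ell_a\cdot Aa=\lambda(\ell_a)_1a_1>0$. So the solutions are bounded, and Lemma \ref{Deg}, applied to $\widehat F$, gives a positive solution of \eqref{DM}.
\end{proof}

\section{Nonexistence results}\label{SNon}

\begin{proof}[Proof of the ``only if'' part of Theorem \ref{Main}]
Since $A$ is cooperative, there is a nonzero $\xi\geq0$ with $\xi^TA=\lmax(A)\xi^T$. If $U$ is a positive solution, testing with $\varphi_1\xi$ gives
\[
(\lambda_1-\lmax(A))\int_\Omega(\xi\cdot U)\varphi_1=\int_\Omega(\xi\cdot F(U))\varphi_1>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem \ref{App}]
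Let $\mu>\mu_N$, so that $N\leq6$. Then
\[
\vartheta:=\sup_{\gamma>0}\frac{\gamma^{p-2}}{\mu+\gamma^p}<1.
\]
A positive solution of \eqref{DM} satisfies $-\Delta v\geq\vartheta^{-1}u^{p-2}v^2$. By Picone's inequality and the first equation,
\[
\vartheta\int_\Omega|\nabla u|^2\geq\vartheta\int_\Omega\frac{-\Delta v}v\,u^2\geq\int_\Omega u^pv=\int_\Omega|\nabla u|^2-\lambda\int_\Omega u^2.
\]
Therefore $\lambda\geq(1-\vartheta)\lambda_1$, and there is no positive solution for smaller $\lambda$.
\end{proof}

\begin{Rem}\label{sharp}\rm
Let $a,\ell>0$ with $\ell\cdot a=1$, and let $F(b)=(\ell\cdot b)^pa$. Then (F1)--(F3) hold, $\mathcal S=\{a\}$ and $\ell_a=\ell$. If $\ell^TA=\lambda\ell^T$, then $\ell_a\cdot Aa=\lambda$, and $w=\ell\cdot U$ solves $-\Delta w=\lambda w+w^p$. By Poho\v{z}aev's theorem (see \cite{BN}), in a ball there is no positive solution when $\lambda\leq0$. So the strict inequality in \eqref{cond} is needed. For
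\[
\ell=(1,1),\qquad a=\Big(\frac35,\frac25\Big),\qquad A=\begin{pmatrix}-1&3\\1&-3\end{pmatrix}
\]
we have $\lambda=\lmax(A)=0$, so there is no positive solution, although $a\cdot Aa=3/25>0$.
\end{Rem}

\end{document}
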